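\documentclass{llncs}
\usepackage{amssymb}
\title{A Short Proof that Directed Feedback Vertex Set is Fixed-Parameter Tractable}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\begin{document}
\maketitle

\begin{abstract}
We give a short proof that the parameterized Directed Feedback Vertex
Set problem can be solved in time $O(8^kk!\cdot poly(n))$. Apart from
iterative compression, the algorithm is a single search tree of depth
at most $k+1$, with at most $2k+1$ children per node, in which every
branch increases the size of a minimum cut.
\end{abstract}

\section{Introduction}
A directed feedback vertex set (DFVS) of a directed graph $G$ is a set
of vertices that meets every directed cycle. The parameterized DFVS
problem asks, given $G$ and an integer $k\geq 0$, for a DFVS of size
at most $k$, or for the answer `NO' if none exists. We give a new
proof of the following theorem of Razgon and O'Sullivan \cite{RO}.

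\begin{theorem} \label{main}
There is a deterministic algorithm that solves the parameterized DFVS
problem on $n$-vertex graphs in time $O(8^kk!\cdot poly(n))$, where
the polynomial does not depend on $k$.
\end{theorem}

The only outside result we use is that a minimum vertex cut can be
computed in polynomial time.

\subsection{Overview of the Proposed Method}
The proof has two stages. The first is the usual iterative
compression, which lets us assume that a DFVS $T$ of size at most
$k+1$ is known.

In the second stage we look for a DFVS with a small \emph{boundary},
instead of one of small size. The boundary of a set consists of its
vertices that belong to $T$ or have an edge leaving the set. Nothing
is lost, because the boundary of a DFVS is again a DFVS. The gain is
that we may now enlarge the set we are looking for: a superset of a
DFVS is a DFVS, and the size of the boundary is submodular.

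The algorithm therefore grows a set as far as it can while keeping the
boundary minimum. This boundary, together with the vertices of $T$
that are still needed, is a DFVS $Y$ of size at most $2k+1$. If
$|Y|\leq k$ we are done. Otherwise we guess a vertex of $Y$ that the
solution avoids and continue growing from its leaving neighbors. Every
guess, right or wrong, increases the minimum size of the boundary, so
the search ends after at most $k+1$ guesses.

\subsection{Related Work}
The proof in \cite{RO}, and the joint version with Chen, Liu and Lu
\cite{CLLOR}, reduce the problem to an ordered multicut problem by
trying all orderings of a known DFVS. The simplest proofs we know of
are the textbook one \cite[Chapter 8]{book} and that of Xiong and Xiao
\cite{XX}. Besides compression and minimum cuts, both need
\begin{itemize}
\item a reduction from deleting vertices to deleting edges;
\item the important cuts of Marx \cite{Marx}, and the theorem that at
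most $4^k$ of them have size at most $k$ and that they can be listed,
which is proved by a separate branching algorithm going back to
\cite{CLL};
\item a pushing lemma, which exchanges a part of an optimal solution
for an important cut and verifies that the result is a solution.
\end{itemize}
The present proof does without the first two items. All that remains
of the third is one application of submodularity, with no cycles to
re-examine. The graph and the parameter stay fixed throughout the
search, and the running time follows from the depth and the degree of
one tree.

Several ingredients are borrowed. Iterative compression is due to
Reed, Smith and Vetta \cite{RSV}. Taking the farthest minimum cut and
uncrossing it with a solution is the idea underlying important cuts
\cite{Marx,CLL}. The topologically last vertex of a known DFVS is used
in \cite{RO,CLLOR}. Guessing such vertices one at a time, and
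discarding those that lie on no cycle, is taken from \cite{XX}.
Sequences of choices that each enlarge a minimum cut appear in
Razgon's count of important separators by their excess \cite{Razgon}
and in the \textsc{digraph pair cut} algorithm of Kratsch and
Wahlstr\"om \cite{KW}. Our contribution is the reformulation in terms
of a DFVS with a small boundary, together with the observation that
one such sequence can choose both the order and the cuts.

We do not improve the best known running time. Linear dependence on
the size of the graph was achieved in \cite{LRS}, and the algorithm of
\cite{XX} takes time $O(k!\,2^{o(k)}(n+m))$ on graphs with $m$ edges.
Single-exponential algorithms were recently found for planar graphs
\cite{LSX}.

\subsection{Notations}
Paths and cycles are directed. A single vertex counts as a path and a
loop counts as a cycle. We write $V(G)$ for the vertex set of $G$,
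$N(v)$ for the set of \emph{leaving neighbors} of $v$, that is, the
vertices $u$ such that $(v,u)$ is an edge, and $G\setminus X$ for the
graph left after deleting the vertices of $X$. FPT stands for
fixed-parameter tractable.

An \emph{$S$--$T$ separator} is a set of vertices that meets every
path from $S$ to $T$. The sets $S$ and $T$ may overlap, and the
separator may contain vertices of both. A smallest $S$--$T$ separator
can be found in polynomial time by a maximum flow computation
\cite{FF}.

\subsection{Organization of the paper}
Section 2 reduces the problem to its compression version. Section 3
solves that version and completes the proof of Theorem \ref{main}.

\section{DFVS is FPT if its Compression Version is FPT}
The \emph{compression version} is the parameterized DFVS problem in
which the input also includes a DFVS $T_0$ of size at most $k+1$.

\begin{theorem} \label{part1}
The parameterized DFVS problem can be solved by solving at most $n$
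instances of the compression version, each with parameter $k$ and at
most $n$ vertices, with polynomial additional time.
\end{theorem}

{\bf Proof.} If $G$ has no vertices, return the empty set. Otherwise
pick a vertex $v$ and solve the problem for $G\setminus\{v\}$
recursively. If the answer is `NO', it is `NO' for $G$ too. If the
answer is a set $X$, solve the compression version for $G$ with
$T_0=X\cup\{v\}$. $\blacksquare$

\section{The Compression Version of DFVS is FPT}
Fix $G$, $k$ and $T_0$. Let $T$ be any DFVS of $G$ and let
$B\subseteq V(G)$. A vertex $v\in B$ is \emph{inner} in $B$ (with
respect to $T$) if $v\notin T$ and $N(v)\subseteq B$. The remaining
vertices of $B$ form its \emph{boundary} $\partial_T B$. In
particular, $B\cap T\subseteq\partial_T B\subseteq B$.

\begin{lemma} \label{boundary}
Let $T$ be a DFVS of $G$ and let $A,B\subseteq V(G)$.
\begin{enumerate}
\item[(a)] Every cycle that meets $B$ meets $\partial_T B$. Hence, if
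$B$ is a DFVS, so is $\partial_T B$.
\item[(b)] $|\partial_T(A\cup B)|+|\partial_T(A\cap B)|\leq
|\partial_T A|+|\partial_T B|$.
\end{enumerate}
\end{lemma}

{\bf Proof.} (a) On any cycle, the successor of an inner vertex of $B$
lies in $B$. So a cycle that meets $B$ and avoids $\partial_T B$
consists of inner vertices. It then avoids $T$, which is impossible.

(b) Write $I(B)$ for the set of inner vertices of $B$. By definition,
$I(A\cap B)=I(A)\cap I(B)$ and $I(A\cup B)\supseteq I(A)\cup I(B)$.
Thus $|I(A\cup B)|+|I(A\cap B)|\geq|I(A)|+|I(B)|$. Subtract this from
$|A\cup B|+|A\cap B|=|A|+|B|$. $\blacksquare$

\medskip
The algorithm runs $Grow(\emptyset,T_0)$, where $Grow$ is the
procedure below. It answers with any set reported during the run, or
with `NO' if no set is reported.

\medskip
\noindent $Grow(S,T)$\\
Parameters: a set $S\subseteq V(G)$ and a DFVS $T$ of $G$.
\begin{enumerate}
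\item Among the sets $A\supseteq S$ that minimize $|\partial_T A|$,
choose one that is maximal under inclusion. Let $C=\partial_T A$.
{\bf If} $|C|>k$ {\bf then} return.
\item Let $Y$ consist of $C$ and the vertices of $T$ that lie on a
cycle of $G\setminus C$. {\bf If} $|Y|\leq k$ {\bf then} report $Y$
and return.
\item {\bf For each} $v\in C\setminus T$ {\bf do}
$Grow(A\cup N(v),\,T)$.
\item {\bf For each} $v\in Y\setminus C$ {\bf do}
$Grow(C\cup N(v),\,Y)$.
\end{enumerate}

The set $Y$ is a DFVS, because a cycle that avoids $C$ contains a
vertex of $T$, and that vertex is put into $Y$. Hence the calls in
Step 4 are legal, and every reported set is a DFVS of size at most
$k$.

The calls form a search tree. A \emph{witness} for the call
$Grow(S,T)$ is a DFVS $B\supseteq S$ with $|\partial_T B|\leq k$.

\begin{lemma} \label{correct}
A call that has a witness either reports a set or has a child that has
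a witness.
\end{lemma}

{\bf Proof.} Let $B$ be a witness for $Grow(S,T)$. Then
$|C|\leq|\partial_T B|\leq k$, so the call reaches Step 2. Assume that
it reports nothing, that is, $|Y|>k$.

Since $A\cap B\supseteq S$, the choice of $A$ gives
$|\partial_T(A\cap B)|\geq|\partial_T A|$. By Lemma \ref{boundary}(b),
$|\partial_T(A\cup B)|\leq|\partial_T B|$. So $A\cup B$ is also a
witness, and we may assume that $A\subseteq B$. Put $X=\partial_T B$.
Then $|X|\leq k$, and $X$ is a DFVS by Lemma \ref{boundary}(a).

Suppose first that there is a vertex $v\in C\setminus X$. It belongs
to $B$ but not to its boundary, so $v\notin T$ and $N(v)\subseteq B$.
Thus $B$ is a witness for the child $Grow(A\cup N(v),T)$ of Step 3.

Suppose now that $C\subseteq X$. As $|Y|>|X|$, the set $Y\setminus X$
is not empty. Fix a topological order of $G\setminus X$, let $v$ be
the last vertex of $Y\setminus X$ in it, and let $L$ be the set of
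vertices that come after $v$. Then $v\in Y\setminus C$, and $L$ is
disjoint from $Y$. All leaving neighbors of $v$ and of the vertices of
$L$ lie in $X\cup L$. Hence the DFVS $X\cup L$ contains $C\cup N(v)$
and satisfies $\partial_Y(X\cup L)\subseteq X$. It is therefore a
witness for the child $Grow(C\cup N(v),Y)$ of Step 4. $\blacksquare$

\begin{lemma} \label{size}
The search tree of $Grow(\emptyset,T_0)$ has depth at most $k+1$, and
each node has at most $2k+1$ children.
\end{lemma}

{\bf Proof.} Consider a call $Grow(S,T)$ and one of its children, and
let $A'$ and $C'$ be the sets chosen by the child in Step 1. We claim
that $|C'|>|C|$.

If the child comes from Step 3, then $v\in\partial_T A\setminus T$, so
$N(v)\not\subseteq A$. Thus $A'$ properly contains $A$, and
$|C'|=|\partial_T A'|>|C|$ by the choice of $A$. If the child comes
from Step 4, then $C\subseteq A'\cap Y\subseteq\partial_Y A'=C'$.
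Moreover, $v$ lies on a cycle that avoids $C$. This cycle meets
$N(v)\subseteq A'$, so by Lemma \ref{boundary}(a) it contains a
further vertex of $C'$. The claim follows. Hence a call at depth $d$
has $|C|\geq d$, and calls at depth $k+1$ have no children.

To count the children, note that $T\cap S\subseteq T\cap A\subseteq
C$, and so $Y\setminus C\subseteq T\setminus S$. It follows that in
both Step 3 and Step 4 the child's set $T\setminus S$ is contained in
that of its parent. Therefore $T\setminus S\subseteq T_0$ in every
call. Step 4 thus creates at most $k+1$ children, and Step 3 creates
at most $|C|\leq k$. $\blacksquare$

\medskip
It remains to implement Step 1, which is a standard minimum cut
computation.

\begin{lemma} \label{flow}
Step 1 can be carried out in polynomial time.
\end{lemma}

{\bf Proof.} Let $\mu(S)$ be the minimum of $|\partial_T B|$ over all
$B\supseteq S$. For any such $B$, the set $\partial_T B$ is an
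$S$--$T$ separator, since a path that starts in $B$ and avoids
$\partial_T B$ consists of inner vertices. Conversely, let $X$ be an
$S$--$T$ separator and let $R$ be the set of vertices reachable from
$S\setminus X$ in $G\setminus X$. Then $X\cup R\supseteq S$ and
$\partial_T(X\cup R)\subseteq X$. So $\mu(S)$ is the size of a
smallest $S$--$T$ separator, and $\mu$ is computable in polynomial
time.

Start with $A=S$ and scan the vertices once, adding $u$ to $A$
whenever $\mu(A\cup\{u\})=\mu(S)$. At the end $\mu(A)=\mu(S)$, so some
$B\supseteq A$ has $|\partial_T B|=\mu(S)$. Every vertex of any such
$B$ passed its test, because the tested set lay between $S$ and $B$.
Hence $B=A$, and $A$ is as required. $\blacksquare$

\begin{theorem} \label{part2}
The compression version of the parameterized DFVS problem can be
solved in time $O(8^kk!\cdot poly(n))$.
\end{theorem}

{\bf Proof.} We have seen that every reported set is a DFVS of size at
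most $k$. Conversely, any DFVS of size at most $k$ is a witness for
$Grow(\emptyset,T_0)$. In that case Lemma \ref{correct}, applied
repeatedly in the finite search tree, leads to a call that reports a
set. So the answer is correct.

By Lemma \ref{size} there are at most $(k+2)(2k+1)^{k+1}$ calls. By
Lemma \ref{flow} each takes polynomial time, not counting its
children. The inequality $x^k\leq k!\,e^x$ with $x=k+1/2$ gives
$(2k+1)^k\leq\sqrt{e}\,(2e)^kk!$. Since $2e<8$, the number of calls is
$O(8^kk!)$. $\blacksquare$

\medskip
Theorems \ref{part1} and \ref{part2} together prove Theorem
\ref{main}.

\end{document}
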